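\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Global uniqueness for quasi-linear Maxwell systems\\ modeling nonlinear optical media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
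\maketitle

\begin{abstract}
We consider the time-harmonic Maxwell equations in a lossless isotropic medium whose permittivity and permeability depend on position and on the field intensities. The inverse problem is to find these two laws from boundary measurements at one frequency. The known uniqueness theorems require analytic dependence on the intensity, and we remove this requirement. For smooth saturable media we prove that the Cauchy data determine both laws at every point and for every intensity, with no smallness assumption. For arbitrary smooth media we prove a corresponding result for small fields. The proof adapts a linearisation of Alberti, Gerner and Santacesaria, in which one unknown is linearised at a trivial state while another remains inside the coefficients. Here the two unknowns are the imaginary and the real part of the field. This keeps the linearised system isotropic, and no interior measurements are needed.
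\end{abstract}

\section{Introduction}

The refractive index of an optical material changes with the intensity of the light passing through it. For weak fields the change is usually modelled by the Kerr law, which is linear in the intensity. For strong fields the response levels off, and one speaks of a saturable medium \cite{Stu91}. The way in which it levels off depends on the material and, in an inhomogeneous sample, on the position. It is therefore natural to treat the whole law as an unknown function, and to ask whether it can be found from the fields on the surface of the sample.

For linear media this problem was solved by Ola, P\"aiv\"arinta and Somersalo \cite{OPS93}. Assylbekov and Zhou \cite{AZ21a} treated the Kerr law, and C\^arstea \cite{Car22} treated laws that are real-analytic in the intensity. Both works expand the measurements around the zero field, so they see only Taylor coefficients at zero intensity. To see more, one has to linearise at a non-zero field. Since the system is quasi-linear, this produces an anisotropic Maxwell system, for which no general uniqueness theorem is available. To our knowledge, the problem has remained open for laws that are not analytic.

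Our main result solves it for lossless saturable media: the Cauchy data at one non-resonant frequency determine the permittivity and the permeability on all of $\Ob\times[0,\infty)$.

The starting point is an idea of Alberti, Gerner and Santacesaria \cite{AGS26}, which extends a method of Sun \cite{Sun96}. In their electrolyser model they linearise the concentrations at a constant state and leave the temperature inside the coefficients. The result is a \emph{linear isotropic} problem, whose coefficient is the unknown law evaluated along an unknown background field. They then use interior measurements of the background to read off the law.

The Maxwell system has no second species, but the phase of the field can supply one. We take a real solution, that is a standing wave, as the background, and we linearise the imaginary part at zero. The background solves the same linear system as this probe, so its interior values follow from the boundary data. Finally, a topological argument shows that large standing waves attain every intensity at almost every point.

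Section~\ref{sec:setup} introduces the equations and the measurements. Section~\ref{sec:main} states the results and relates them to earlier work. Section~\ref{sec:proofs} contains the proofs, and the appendix recalls where the model comes from.

\section{Setup of the problem}\label{sec:setup}

\subsection{The equations and the unknowns}

Throughout, $\Omega\subset\R^3$ is a bounded connected open set with smooth boundary and outer unit normal $\nu$, and the frequency $\omega>0$ is fixed. We study the system
\begin{equation}\label{eq:max}
\curl E=\omega\,\mu(x,|H|^2)\,H,\qquad \curl H=\omega\,\eps(x,|E|^2)\,E\qquad\text{in }\Omega .
\end{equation}
Here:
\begin{itemize}[noitemsep]
\item $E\colon\Omega\to\C^3$ is the complex amplitude of the electric field, and $|E|^2=E\cdot\overline E$;
\item $H\colon\Omega\to\C^3$ is $i$ times the complex amplitude of the magnetic field, a normalisation that removes $i$ from the equations (see Appendix~\ref{app});
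\item $\eps(x,s)$ and $\mu(x,s)$ are the permittivity and the permeability at the point $x$ and the intensity $s$.
\end{itemize}
A \emph{medium} is a pair $(\eps,\mu)$ of positive functions in $C^\infty(\Ob\times[0,\infty))$. These two functions are the unknowns of the inverse problem.

A \emph{weak solution} is a pair $U=(E,H)$ in $\cX:=H(\curl;\Omega)^2$ that satisfies \eqref{eq:max} almost everywhere. If $U$ is a solution, then so are $-U$ and $\overline U$. We write
\[
Q[U]:=\bigl(\eps(x,|E(x)|^2),\ \mu(x,|H(x)|^2)\bigr)
\]
for the pair of coefficients along $U$.

We also need the linear system
\begin{equation}\label{eq:lin}
\curl E=\omega\,b(x)H,\qquad \curl H=\omega\,a(x)E\qquad\text{in }\Omega,
\end{equation}
where $a$ and $b$ are bounded above and below by positive constants. We call $\omega$ \emph{non-resonant} for $(a,b)$ if the only solution of \eqref{eq:lin} in $\cX$ with $\nu\times E=0$ is zero. This excludes a discrete set of frequencies.

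\subsection{The measurements}

Let $\cT$ be the space of smooth complex tangential fields on $\partial\Omega$, and let $\cT_\R$ be the subspace of real fields. For $f\in\cT$ we set $\|f\|:=\|f\|_{H^{5/2}(\partial\Omega)}$. We call $\nu\times E$ the \emph{datum} of a solution. The tangential trace is continuous from $H(\curl;\Omega)$ to $H^{-1/2}(\partial\Omega)$. Since \eqref{eq:max} may have several solutions with the same datum, we record the measurements in the Cauchy data set
\[
\mathcal C[\eps,\mu]:=\bigl\{(\nu\times E,\ \nu\times H)\ \big|\ (E,H)\text{ is a weak solution of \eqref{eq:max} and }\nu\times E\in\cT\bigr\}.
\]

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{The inverse problem.} Find $\eps(x,s)$ and $\mu(x,s)$ from the following experiments at the single frequency $\omega$:
\[
\text{Prescribe: }\ \nu\times E\ \text{ on }\partial\Omega,\qquad\qquad \text{Measure: }\ \nu\times H\ \text{ on }\partial\Omega .
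\]
\end{minipage}}

\section{Main results}\label{sec:main}

We call a medium \emph{saturable} if each of the functions $\kappa\in\{\eps,\mu\}$ has the following two properties. First, for some $\lambda\in(0,1]$,
\begin{equation}\label{eq:S1}
\lambda\le\kappa\le\lambda^{-1},\qquad \lambda\le\kappa+2s\,\partial_s\kappa\le\lambda^{-1},\qquad|\nabla_x\kappa|\le\lambda^{-1}\qquad\text{on }\Ob\times[0,\infty).
\end{equation}
Second, for some $\kappa_\infty\in C^\infty(\Ob)$,
\begin{equation}\label{eq:S2}
\kappa(x,s)\to\kappa_\infty(x)\quad\text{and}\quad s\,\partial_s\kappa(x,s)\to0\qquad\text{as }s\to\infty,\text{ uniformly in }x.
\end{equation}
Condition \eqref{eq:S1} expresses uniform ellipticity. The standard example is
\[
\kappa(x,s)=\kappa_0(x)+\frac{\alpha(x)s}{1+\gamma(x)s},\qquad \kappa_0,\gamma>0,\quad\alpha\ge0,
\]
but we assume no particular form. A law that does not depend on $s$ is allowed.

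\subsection{The forward problem}

\begin{thm}[Existence and regularity of weak solutions]\label{thm:exist}
Let $(\eps,\mu)$ be saturable, and let $\omega$ be non-resonant for $(\eps_\infty,\mu_\infty)$. Then every $f\in\cT$ is the datum of at least one weak solution of \eqref{eq:max}. Every real weak solution with datum in $\cT$ is smooth on $\Ob$.
\end{thm}

Existence is proved by deforming the medium to its linear limit. Regularity is reduced to two scalar equations, which is possible because the solution is real. We do not claim uniqueness for all data, but it holds at both ends of the amplitude range.

\begin{thm}[Uniqueness for small and for large data]\label{thm:unique}
\leavevmode
\begin{enumerate}
\item Let $(\eps,\mu)$ be any medium, and let $\omega$ be non-resonant for $(\eps(\cdot,0),\mu(\cdot,0))$. There are $\delta,\rho,C>0$ such that every $f\in\cT$ with $\|f\|<\delta$ is the datum of exactly one solution $U_f$ with $\|U_f\|_{H^2}\le\rho$. Moreover $\|U_f-U_{f'}\|_{H^2}\le C\|f-f'\|$.
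\item Let $(\eps,\mu)$ and $\omega$ be as in Theorem~\ref{thm:exist}, and let $\cK\subset\cT\setminus\{0\}$ be compact for $\|\cdot\|$. There are $R_0,C>0$ such that, for $R\ge R_0$ and $f\in\cK$, there is exactly one weak solution $U_{Rf}$ with datum $Rf$. Moreover, if $h\in\cT$ and $\|h\|\le1$, then every weak solution $U'$ with datum $Rf+h$ satisfies
\begin{equation}\label{eq:lip}
\|U'-U_{Rf}\|_{\cX}\le C\|h\|.
\end{equation}
\end{enumerate}
In both cases $\omega$ is non-resonant for the coefficients along the unique solution, and this solution is real and smooth on $\Ob$ when $f$ is real.
\end{thm}

The reason for (ii) is that a large field saturates the medium outside a set of small measure. In case (i) we define the admittance map by $\Lambda[\eps,\mu](f):=\nu\times H_f$, where $U_f=(E_f,H_f)$.

\subsection{The inverse problem}

\subsubsection{Small fields}

We begin with the small-data measurements considered in \cite{AZ21a,Car22}. No condition at large intensities is imposed here.

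\begin{thm}[Unique reconstruction from small fields]\label{thm:small}
For $j=1,2$, let $(\eps^j,\mu^j)$ be a medium such that $\omega$ is non-resonant for $(\eps^j(\cdot,0),\mu^j(\cdot,0))$. Suppose that $\Lambda[\eps^1,\mu^1]=\Lambda[\eps^2,\mu^2]$ on a neighbourhood of $0$ in $\cT$. Then there is a continuous function $s_0\colon\Ob\to[0,\infty)$, positive almost everywhere, such that
\[
\eps^1(x,s)=\eps^2(x,s)\quad\text{and}\quad\mu^1(x,s)=\mu^2(x,s)\qquad\text{for }x\in\Ob,\ 0\le s\le s_0(x).
\]
\end{thm}

In particular, all derivatives in $s$ agree at $s=0$, which gives back the analytic theorem for smooth lossless media. Theorem~\ref{thm:small} also detects differences that vanish to infinite order at $s=0$.

\subsubsection{Fields of arbitrary size}

The following is our main result.

\begin{thm}[Global unique reconstruction]\label{thm:main}
For $j=1,2$, let $(\eps^j,\mu^j)$ be a saturable medium such that $\omega$ is non-resonant for $(\eps^j_\infty,\mu^j_\infty)$. Then the following are equivalent:
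\begin{enumerate}
\item $\mathcal C[\eps^1,\mu^1]=\mathcal C[\eps^2,\mu^2]$;
\item $\eps^1=\eps^2$ and $\mu^1=\mu^2$ on $\Ob\times[0,\infty)$.
\end{enumerate}
\end{thm}

The proof, given in Section~\ref{sec:mainproof}, has three steps.
\begin{itemize}
\item The derivative of $E\mapsto\eps(x,|E|^2)E$ in the direction $V$ is
\begin{equation}\label{eq:deriv}
\eps\,V+2(\partial_s\eps)\operatorname{Re}(\overline E\cdot V)\,E .
\end{equation}
The anisotropic second term vanishes when $E$ is real and $V$ is imaginary. Imaginary perturbations of a real solution $U$ therefore yield the boundary map of the linear isotropic system with coefficients $Q[U]$.
\item The linear theory determines $Q[U]$. Since $U$ solves this linear system, $U$ is determined too. Hence we know the laws at the intensities attained by $U$.
\item We let the datum range over a large $3$-sphere. At a given point, the Borsuk--Ulam theorem provides a solution whose electric field vanishes, while for another solution this field is large. All intensities in between are attained. The same applies to the magnetic field.
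\end{itemize}

\begin{rem}\label{rem:main}
\leavevmode
\begin{enumerate}
\item The proof uses only the data $Rf+itg$. Here $f$ lies on the unit sphere of one arbitrarily chosen four-dimensional subspace of $\cT_\R$, $R$ is large, $g\in\cT_\R$ and $t$ is small. Thus strong illuminations alone determine the laws even at low intensity.
\item Two media that differ only for $1\le s\le2$ have the same small-field measurements and the same linear limit at infinity. Theorem~\ref{thm:main} distinguishes them.
\item We need $\eps$ and $\mu$ to be real, since otherwise there are in general no real solutions. Non-analytic absorbing media are not covered. For laws that do not saturate we prove only Theorem~\ref{thm:small}.
\end{enumerate}
\end{rem}

\subsection{Comparison with earlier work}

\paragraph{Linear Maxwell systems.} Global uniqueness for isotropic coefficients is due to Ola, P\"aiv\"arinta and Somersalo \cite{OPS93}. Boundary determination was proved by Joshi and McDowall \cite{JM00}, and Caro and Zhou \cite{CZ14} lowered the interior regularity to $C^1$. We use the smooth theorem in the form given by Kenig, Salo and Uhlmann \cite{KSU11}. A solution of the smooth anisotropic Calder\'on problem has recently been announced \cite{Ope26}. It concerns the scalar equation, and we do not use it.

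\paragraph{Nonlinear Maxwell systems.} The closest results are \cite{AZ21a} for the Kerr law and \cite{Car22} for laws of the form \eqref{eq:max} that are analytic in the intensity. Second harmonic generation is treated in \cite{AZ21b}. All three works rely on small-amplitude expansions. So do the results of \cite{CFKKU21,WZ26} on scalar conductivities that depend on the gradient.

\paragraph{Linearisation without analyticity.} For semilinear equations one can linearise at any solution without changing the principal part \cite{IS94,JNS23}. For the conductivity $\gamma(x,u)$, Sun \cite{Sun96} avoided the difficulty by linearising at constants. In \cite[Lemma 4.6]{AGS26} this was extended to systems with a background field, by an energy argument that applies to any choice of solutions and does not differentiate the coefficients. Our Lemma~\ref{lem:linearise} is modelled on that result. The background in \cite{AGS26} obeys a separate equation, and boundary data do not determine it. Ours obeys the same equation as the probe.

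\paragraph{Other ingredients.} The decoupling of real and imaginary perturbations at a real solution is classical in the stability theory of solitary waves, see \cite{Wei85}. In the existence proof we eliminate an infinite-dimensional kernel by monotonicity, as is done for periodic nonlinear waves \cite{BN78}. Large boundary data have recently been used in other nonlinear inverse problems, where they lead to ray transforms; see \cite{Lin26} and the references there. Probing a saturated medium near a zero of the field is reminiscent of stimulated emission depletion microscopy \cite{HW94}. We are not aware of an earlier use of the decoupling to remove analyticity from a quasi-linear inverse problem.

\section{Proofs}\label{sec:proofs}

Besides standard tools, we use the following published results.

\begin{enumerate}[label=(\Alph*)]
\item\label{F:divcurl} \emph{Div--curl estimates} \cite{ABDG98,CDK12}. Let $k\ge0$ and $A\in L^2(\Omega)$. Suppose that $\curl A,\dv A\in H^k(\Omega)$, and that $\nu\times A$ or $\nu\cdot A$ lies in $H^{k+1/2}(\partial\Omega)$. Then $A\in H^{k+1}(\Omega)$, and its norm is bounded by the norms of these data and $\|A\|_{L^2}$. Likewise, for $0<\beta<1$, interior data in $C^{k,\beta}$ and boundary data in $C^{k+1,\beta}$ give $A\in C^{k+1,\beta}(\Ob)$.

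\item\label{F:lieb} \emph{Gradient estimates} \cite[Theorems 1 and 2]{Lie88}. Let $\mathbf a\colon\Ob\times\R^3\to\R^3$ be $C^1$ in $p$, with $\partial_p\mathbf a$ bounded and uniformly positive definite. Suppose that $\mathbf a(\cdot,0)$ is bounded and that
\[
|\mathbf a(x,p)-\mathbf a(y,p)|\le L(1+|p|)\,|x-y|^{1/2}.
\]
Let $\varphi$ be a bounded weak solution of $\dv\mathbf a(x,\nabla\varphi)=0$ with smooth Dirichlet or conormal data. Then $\varphi\in C^{1,\beta}(\Ob)$ for some $\beta\in(0,1)$. The exponent and the norm are controlled by $\Omega$, the structure constants, the data and $\sup|\varphi|$.

\item\label{F:ksu} \emph{The linear inverse problem} \cite[Theorem 1.1]{KSU11}, see also \cite{OPS93,JM00}. For $j=1,2$, let $a^j,b^j\in C^\infty(\Ob)$ be positive, with $\omega$ non-resonant for $(a^j,b^j)$. If the two maps $\nu\times E\mapsto\nu\times H$ of \eqref{eq:lin} agree on $\cT$, then $a^1=a^2$ and $b^1=b^2$.
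\end{enumerate}

\subsection{The forward problem}

\subsubsection{Linear preliminaries}

We regard $L^2:=L^2(\Omega;\C^3)^2$ as a real Hilbert space with inner product $\langle\cdot,\cdot\rangle$. For $U=(E,H)$ set
\[
\cM U:=(\curl H,\curl E),\qquad N(U):=\bigl(\eps(x,|E|^2)E,\ \mu(x,|H|^2)H\bigr).
\]
Then \eqref{eq:max} reads $\cM U=\omega N(U)$.

The restriction $M$ of $\cM$ to $\dom M:=\{U\in\cX\mid\nu\times E=0\}$ is self-adjoint. Let $P_0$ be the orthogonal projection onto $\ker M$, and let $P_1:=I-P_0$. The kernel contains $\nabla H^1_0\times\nabla H^1$. Hence every $(E,H)\in\ran P_1$ satisfies $\dv E=\dv H=0$ and $\nu\cdot H=0$. By \ref{F:divcurl} and Rellich's theorem, the restriction of $M$ to $\ran P_1$ has a compact inverse, which we denote by $M^{-1}$.

For $f\in\cT$ we fix a smooth extension $F$ with $\nu\times F=f$ and $\|F\|_{H^3}\le C\|f\|$. We take it to depend linearly on $f$ and to be real when $f$ is real, and we put $\hat f:=(F,0)$.

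Let $\cQ$ be the set of measurable fields $Q$ of symmetric $\R$-linear maps of $\C^6$ with $\lambda\le Q\le\lambda^{-1}$. We identify a scalar pair $(a,b)$ with the map $(E,H)\mapsto(aE,bH)$, so that $N(U)=Q[U]U$. We call $Q\in\cQ$ non-resonant if $M-\omega Q$ is injective. The next lemma shows that this property survives large changes of $Q$ on small sets.

\begin{lem}[Stability of non-resonance]\label{lem:stable}
Let $Q_*\in\cQ$ be non-resonant. There are $\eta,C>0$ with the following property. If $Q\in\cQ$ and $\|Q-Q_*\|_{L^1}<\eta$, then for all $J\in L^2$ and $f\in\cT$ the problem
\[
(\cM-\omega Q)U=J,\qquad\nu\times E=f
\]
has a unique solution in $\cX$, and $\|U\|_\cX\le C(\|J\|_{L^2}+\|f\|)$.
\end{lem}

\begin{proof}
We claim that, for suitable $\eta$ and $C$,
\begin{equation}\label{eq:below}
\|W\|_{L^2}\le C\|(M-\omega Q)W\|_{L^2}\qquad\text{for all }W\in\dom M .
\end{equation}
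Otherwise there are $Q_k\in\cQ$ and $W_k\in\dom M$ with
\[
\|Q_k-Q_*\|_{L^1}\to0,\qquad\|W_k\|_{L^2}=1,\qquad\|(M-\omega Q_k)W_k\|_{L^2}\to0 .
\]
The sequence $MW_k$ is bounded. Along a subsequence, $W_k\rightharpoonup W\in\dom M$ and $MW_k\rightharpoonup MW$. By dominated convergence, $Q_k\Phi\to Q_*\Phi$ in $L^2$ for each $\Phi\in L^2$. Since the $Q_k$ are symmetric, $Q_kW_k\rightharpoonup Q_*W$. Thus $(M-\omega Q_*)W=0$, and so $W=0$.

Compactness of $M^{-1}$ now gives $P_1W_k=M^{-1}(MW_k)\to0$ in $L^2$. Therefore
\[
\omega\lambda\le\omega\langle Q_kW_k,W_k\rangle=\langle MW_k,P_1W_k\rangle+o(1)\to0,
\]
a contradiction. This proves \eqref{eq:below}.

A self-adjoint operator satisfying \eqref{eq:below} is bijective. We apply this to $W=U-\hat f$, and use the equation to bound $\cM U$.
\end{proof}

\begin{lem}[Zeros of linear solutions]\label{lem:zeros}
Let $a,b\in C^\infty(\Ob)$ be positive, and let $(E,H)\ne0$ solve \eqref{eq:lin}. Then $E\ne0$ and $H\ne0$ almost everywhere.
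\end{lem}

\begin{proof}
From \eqref{eq:lin} we get
\[
\dv E=-\nabla\log a\cdot E,\qquad\curl\curl E=\nabla\log b\times\curl E+\omega^2ab\,E .
\]
Hence $\Delta E=\nabla\dv E-\curl\curl E$ is a first order linear expression in $E$ with smooth coefficients. In particular $E$ is smooth in $\Omega$, and $|\Delta E|\le C(|E|+|\nabla E|)$.

Suppose that $\{E=0\}$ has positive measure. At one of its density points $E$ vanishes to infinite order. Aronszajn's strong unique continuation theorem \cite{Aro57}, which applies to vector-valued solutions of this inequality, gives $E\equiv0$. Then $H\equiv0$ as well, a contradiction. The argument for $H$ is symmetric.
\end{proof}

\subsubsection{Existence and regularity of weak solutions}

The real Jacobian of $z\mapsto\kappa(x,|z|^2)z$ on $\C^3\cong\R^6$ is $\kappa I+2(\partial_s\kappa)\,z\otimes z$. It is symmetric, with eigenvalues $\kappa$ and $\kappa+2|z|^2\partial_s\kappa$. Under \eqref{eq:S1}, the pointwise Jacobian $N'(U)$ therefore belongs to $\cQ$, and $N$ is Lipschitz and strongly monotone on $L^2$.

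\begin{lem}[Regularity of real solutions]\label{lem:reg}
Suppose that $\eps$ and $\mu$ satisfy \eqref{eq:S1}. Then every real weak solution $U$ with datum $f\in\cT_\R$ is smooth on $\Ob$. If a family of such solutions is bounded in $L^2$, and their data lie in a bounded subset of a finite-dimensional space, then the family is bounded in $C^{0,\beta}(\Ob)$ for some $\beta>0$.
\end{lem}

\begin{proof}
\textit{Step 1: Reduction to scalar equations.} We decompose
\[
E=\nabla\varphi+A,\qquad H=\nabla\psi+B,
\]
where $\varphi\in H^1_0(\Omega)$, $\psi\in H^1(\Omega)$ has mean zero, $\dv A=\dv B=0$ and $\nu\cdot B=0$. Then $\nu\times A=f$ and
\begin{equation}\label{eq:AB}
(\curl B,\curl A)=\omega N(U).
\end{equation}
So $A,B\in H^1$ by \ref{F:divcurl}. For $p\in\R^3$ define
\[
\mathbf a(x,p):=\eps\bigl(x,|p+A(x)|^2\bigr)(p+A(x)),\qquad \mathbf b(x,p):=\mu\bigl(x,|p+B(x)|^2\bigr)(p+B(x)).
\]
Curls are divergence free, and $\curl(E-F)$ is orthogonal to all gradients. Hence, in the weak sense,
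\begin{equation}\label{eq:scalar}
\begin{aligned}
\dv\mathbf a(x,\nabla\varphi)&=0\ \text{ in }\Omega,&\qquad\varphi&=0&&\text{on }\partial\Omega,\\
\dv\mathbf b(x,\nabla\psi)&=0\ \text{ in }\Omega,&\qquad\nu\cdot\mathbf b(x,\nabla\psi)&=\omega^{-1}\nu\cdot\curl F&&\text{on }\partial\Omega .
\end{aligned}
\end{equation}
By \eqref{eq:S1}, the matrices $\partial_p\mathbf a$ and $\partial_p\mathbf b$ lie between $\lambda$ and $\lambda^{-1}$. Also
\begin{equation}\label{eq:xdep}
|\mathbf a(x,p)-\mathbf a(y,p)|\le C\bigl(|p|+|A(x)|\bigr)|x-y|+C|A(x)-A(y)|,
\end{equation}
and the same holds for $\mathbf b$ with $B$ in place of $A$.

\textit{Step 2: H\"older continuity.} Since $A,B\in H^1$, estimate \eqref{eq:xdep} allows us to apply the difference quotient method to the uniformly monotone problems \eqref{eq:scalar}. It gives $\varphi,\psi\in H^2(\Omega)$. Thus $U\in H^1$, and $N(U)\in H^1$ by \eqref{eq:S1}. Now \eqref{eq:AB} and \ref{F:divcurl} give $A,B\in H^2(\Omega)\subset C^{0,1/2}(\Ob)$.

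The functions $\varphi,\psi\in H^2(\Omega)$ are bounded, so by \eqref{eq:xdep} we may apply \ref{F:lieb}. We obtain $U\in C^{0,\beta}(\Ob)$ for some $\beta\le1/2$. Every estimate so far depends only on $\Omega$, $\omega$, $\lambda$, $\|U\|_{L^2}$ and finitely many derivatives of $F$. This proves the second assertion.

\textit{Step 3: Smoothness.} Suppose that $U\in C^{k,\beta}(\Ob)$ for some $k\ge0$. By \eqref{eq:AB} and \ref{F:divcurl}, $A,B\in C^{k+1,\beta}(\Ob)$, and hence also $\varphi,\psi\in C^{k+1,\beta}(\Ob)$. The fluxes $\mathbf a,\mathbf b$ are $C^{k+1,\beta}$ in $x$ and smooth in $p$.

After flattening the boundary, the tangential difference quotients of $\varphi$ and $\psi$ solve linear Dirichlet and conormal problems in divergence form, with coefficients and data bounded in $C^{k,\beta}$. Schauder estimates apply to these problems, and the equation itself gives the remaining normal derivative. Thus $\varphi,\psi\in C^{k+2,\beta}(\Ob)$, and $U\in C^{k+1,\beta}(\Ob)$. The claim follows by induction.
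\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Regularity is Lemma~\ref{lem:reg}, so we prove existence. Put
\[
Q_\infty:=(\eps_\infty,\mu_\infty),\qquad N_\theta:=\theta N+(1-\theta)Q_\infty\quad(0\le\theta\le1).
\]
The maps $N_\theta$ are Lipschitz and strongly monotone, uniformly in $\theta$. Let $U^\infty_f=(E_f^\infty,H_f^\infty)$ be the solution of $\cM U=\omega Q_\infty U$ with datum $f$, which exists by Lemma~\ref{lem:stable}.

\textit{Step 1: An a priori bound.} Let $\cM U=\omega N_\theta(U)$ with datum $f$. Then $U-U_f^\infty\in\dom M$ and
\[
(M-\omega Q_\infty)(U-U^\infty_f)=\omega\theta\bigl(N(U)-Q_\infty U\bigr).
\]
By \eqref{eq:S1} and \eqref{eq:S2}, for each $\sigma>0$ we have $|N(U)-Q_\infty U|\le\sigma|U|+C_\sigma$ pointwise. We apply Lemma~\ref{lem:stable}, use $\|U\|_{L^2}\le\|U-U_f^\infty\|_{L^2}+C\|f\|$, and absorb the small term. After renaming the constants, we obtain for every $\sigma>0$
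\begin{equation}\label{eq:apriori}
\|U-U^\infty_f\|_{L^2}\le\sigma\|f\|+C_\sigma ,
\end{equation}
where $C_\sigma$ does not depend on $\theta$, $f$ or $U$.

\textit{Step 2: A compact fixed point problem.} Write $U=\hat f+W_0+W_1$ with $W_0\in\ker M$ and $W_1\in\ran P_1$. The equation $\cM U=\omega N_\theta(U)$ with datum $f$ is equivalent to the pair of equations
\[
P_0\bigl(\omega N_\theta(U)-\cM\hat f\bigr)=0,\qquad W_1=M^{-1}P_1\bigl(\omega N_\theta(U)-\cM\hat f\bigr).
\]
The first equation is Lipschitz and strongly monotone in $W_0\in\ker M$. It therefore has a unique solution $W_0=Z(\theta,W_1)$, which is continuous in $(\theta,W_1)$ and bounded on bounded sets. Inserting it into the second equation gives $W_1=K(\theta,W_1)$, where $K$ is continuous and compact.

\textit{Step 3: The degree.} By \eqref{eq:apriori}, the fixed points of $K(\theta,\cdot)$ are bounded uniformly in $\theta$. The map $K(0,\cdot)$ is affine and has exactly one fixed point, by Lemma~\ref{lem:stable}. Hence the Leray--Schauder degree of $I-K(0,\cdot)$ on a large ball is $\pm1$. By homotopy invariance, $K(1,\cdot)$ has a fixed point.
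\end{proof}

\subsubsection{Uniqueness of weak solutions}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
\textit{Part (i).} Let $Q^0=(a,b):=(\eps(\cdot,0),\mu(\cdot,0))$, and choose $\lambda$ so that $2\lambda\le a,b\le(2\lambda)^{-1}$. Suppose that $(\cM-\omega Q^0)U=J=(J_1,J_2)$ with datum $f$ and $J\in H^2$. Then
\[
\omega\dv(aE)=-\dv J_1,\qquad\omega\dv(bH)=-\dv J_2,\qquad\omega b\,\nu\cdot H=\nu\cdot(\curl F-J_2)\ \text{ on }\partial\Omega.
\]
Lemma~\ref{lem:stable} and two applications of \ref{F:divcurl} give $\|U\|_{H^2}\le C(\|J\|_{H^2}+\|f\|)$.

The map $U\mapsto N(U)-Q^0U$ is $C^1$ from the algebra $H^2(\Omega)$ to itself, and it vanishes at $0$ together with its derivative. The contraction principle yields the solution $U_f$ and the Lipschitz bound, for any sufficiently small $\rho$ and a corresponding $\delta$. Since $H^2\subset L^\infty$, we may take $\rho$ so small that Lemma~\ref{lem:stable}, with $Q_*=Q^0$, applies to $Q[U_f]$. Hence $Q[U_f]$ is non-resonant.

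If $f$ is real, uniqueness gives $U_f=\overline{U_f}$. To prove smoothness, take a smooth function $\chi$ with $0\le\chi'\le1$ such that $\chi(s)=s$ for $s\le s_1$ and $\chi$ is constant for $s\ge2s_1$. For small $s_1>0$, the laws $\eps(x,\chi(s))$ and $\mu(x,\chi(s))$ satisfy \eqref{eq:S1}, possibly with a smaller $\lambda$. If $\rho$ is small enough, then $|U_f|^2\le s_1$, so $U_f$ solves the modified system. Lemma~\ref{lem:reg} now applies.

\textit{Part (ii).} Let $U$ and $U'$ be any weak solutions with data $Rf$ and $Rf+h$. Their difference has datum $h$ and satisfies
\begin{equation}\label{eq:diff}
(\cM-\omega\widetilde Q)(U'-U)=0,\qquad\widetilde Q:=\int_0^1N'\bigl(U+\theta(U'-U)\bigr)\,d\theta\in\cQ .
\end{equation}
Let $\eta$ be the constant of Lemma~\ref{lem:stable} for $Q_*=Q_\infty$. We claim that there is $R_0$ such that
\begin{equation}\label{eq:close}
\|\widetilde Q-Q_\infty\|_{L^1}+\|Q[U]-Q_\infty\|_{L^1}<\eta
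\end{equation}
for all $R\ge R_0$, $f\in\cK$, $\|h\|\le1$ and all choices of $U$ and $U'$.

If not, \eqref{eq:close} fails along sequences $R_k\to\infty$, $f_k\to f\in\cK$, $h_k$, $U_k$ and $U_k'$. By \eqref{eq:apriori}, both $U_k/R_k$ and $U'_k/R_k$ converge to $U^\infty_f$ in $L^2$. Passing to a subsequence, we may assume that they converge almost everywhere.

Since $f\ne0$, Lemma~\ref{lem:zeros} shows that $E_f^\infty\neq0$ and $H_f^\infty\ne0$ almost everywhere. So for almost every $x$, both components of $U_k(x)+\theta(U'_k(x)-U_k(x))$ tend to infinity, uniformly in $\theta\in[0,1]$. By \eqref{eq:S2} and dominated convergence, the left side of \eqref{eq:close} tends to zero. This contradiction proves the claim.

Lemma~\ref{lem:stable} applied to \eqref{eq:diff} gives $\|U'-U\|_\cX\le C\|h\|$. The case $h=0$ is uniqueness, and existence was proved in Theorem~\ref{thm:exist}. By \eqref{eq:close}, $Q[U]$ is non-resonant. If $f$ is real, then $U=\overline U$ by uniqueness, and $U$ is smooth by Lemma~\ref{lem:reg}.
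\end{proof}

\subsection{The inverse problem}

\subsubsection{Linearisation in the imaginary direction}

The following lemma is our counterpart of \cite[Lemma 4.6]{AGS26}. As there, the solutions may be selected arbitrarily. It does not matter how the coefficients depend on them, provided that the coefficients converge.

\begin{lem}[Linearisation lemma]\label{lem:linearise}
For small $t\ge0$, let $Q_t=(a_t,b_t)\in\cQ$ be pairs of real scalar functions. Suppose that $Q_0$ is non-resonant and that $Q_t\to Q_0$ in $L^1$ as $t\to0$. Let $f,g\in\cT_\R$. For $t>0$, let $U_t=(E_t,H_t)\in\cX$ be any solution of
\[
\cM U_t=\omega Q_tU_t,\qquad\nu\times E_t=f+itg .
\]
Let $V=(E_V,H_V)$ be the solution of $\cM V=\omega Q_0V$ with datum $g$. Then
\[
\frac{\operatorname{Im}(\nu\times H_t)}{t}\longrightarrow\nu\times H_V\qquad\text{in }H^{-1/2}(\partial\Omega)\text{ as }t\to0 .
\]
\end{lem}

\begin{proof}
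Since $a_t$ and $b_t$ are real, $V_t:=t^{-1}\operatorname{Im}U_t$ solves $\cM V_t=\omega Q_tV_t$ with datum $g$. Hence $V_t-V\in\dom M$ and
\[
(M-\omega Q_t)(V_t-V)=\omega(Q_t-Q_0)V .
\]
The right side tends to zero in $L^2$ by dominated convergence. Lemma~\ref{lem:stable}, with $Q_*=Q_0$, gives $V_t\to V$ in $\cX$. The tangential traces therefore converge.
\end{proof}

The limit problem contains the laws only through the functions $Q[U]$. To recover the laws we need the interior values of $U$, and the next lemma provides them. We write $Q^j[U]$ for the coefficients of the medium $(\eps^j,\mu^j)$ along $U$.

\begin{lem}[Identification along a real solution]\label{lem:identify}
For $j=1,2$, let $U^j$ be a real smooth solution for the medium $(\eps^j,\mu^j)$ such that $Q^j[U^j]$ is non-resonant. Assume that $U^1$ and $U^2$ have the same datum $f\in\cT_\R$. Suppose that for every $g\in\cT_\R$ and all small $t>0$ there are weak solutions $U^1_t$ and $U^2_t$ for the respective media such that:
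\begin{enumerate}[label=(\alph*),noitemsep]
\item both have datum $f+itg$, and $\nu\times H^1_t=\nu\times H^2_t$;
\item $Q^j[U^j_t]\in\cQ$, and $U^j_t\to U^j$ in $L^2$ as $t\to0$.
\end{enumerate}
Then $U^1=U^2=:(E,H)$, and for all $x\in\Ob$
\begin{equation}\label{eq:along}
\eps^1(x,|E(x)|^2)=\eps^2(x,|E(x)|^2),\qquad\mu^1(x,|H(x)|^2)=\mu^2(x,|H(x)|^2).
\end{equation}
\end{lem}

\begin{proof}
The laws are continuous, so (b) implies that $Q^j[U^j_t]\to Q^j[U^j]$ in measure. These functions are uniformly bounded, so they also converge in $L^1$.

We apply Lemma~\ref{lem:linearise} to each medium. By (a), the boundary maps of the linear systems with coefficients $Q^1[U^1]$ and $Q^2[U^2]$ agree on $\cT_\R$. They are complex linear, so they agree on $\cT$. Both pairs of coefficients are smooth, positive and non-resonant. Hence \ref{F:ksu} gives
\[
Q^1[U^1]=Q^2[U^2]=:Q .
\]
Now $U^1$ and $U^2$ both solve $\cM U=\omega QU$ with datum $f$. Since $Q$ is non-resonant, they coincide. The last display then becomes \eqref{eq:along}.
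\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:small}}

\begin{proof}
Choose a non-zero $f\in\cT_\R$ so small that, on the ball of radius $2\|f\|$ in $\cT$, Theorem~\ref{thm:unique}(i) applies to both media and the admittance maps agree. Let $0\le\tau\le1$. By that theorem, Lemma~\ref{lem:identify} applies to the small solutions with datum $\tau f$, with $U_t^j$ the small solutions with datum $\tau f+itg$. Thus the two media have a common solution $(E_{\tau f},H_{\tau f})$, and \eqref{eq:along} holds along it.

This solution depends continuously on $\tau$ in $H^2\subset C(\Ob)$, and it vanishes for $\tau=0$. By the intermediate value theorem, the laws agree for
\[
0\le s\le s_0(x):=\min\bigl\{|E_f(x)|^2,\ |H_f(x)|^2\bigr\}.
\]
Finally, $U_f\neq0$ solves the linear system with the smooth coefficients $Q^1[U_f]$. So $s_0>0$ almost everywhere by Lemma~\ref{lem:zeros}.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

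\begin{proof}
Clearly (ii) implies (i). Assume (i). Let $\cK$ be the unit sphere of a four-dimensional subspace of $\cT_\R$. Take $\lambda$ small enough for both media, and $R_0$ so large that Theorem~\ref{thm:unique}(ii) holds for both.

\textit{Step 1: The laws agree along large real solutions.} Fix $R\ge R_0$ and $f\in\cK$. Let $U^1$ and $U^2$ be the unique solutions with datum $Rf$ for the two media. They are real and smooth, and $Q^j[U^j]$ is non-resonant.

Given $g\in\cT_\R$ and $t>0$, Theorem~\ref{thm:exist} provides a weak solution $U^1_t$ for the first medium with datum $Rf+itg$. By (i), the second medium has a weak solution $U^2_t$ with the same Cauchy data. Estimate \eqref{eq:lip} holds for every weak solution, so $U^j_t\to U^j$ in $\cX$ for $j=1,2$. Lemma~\ref{lem:identify} shows that
\[
U^1=U^2=:U_{Rf}=(E_{Rf},H_{Rf}),
\]
and that \eqref{eq:along} holds along this solution.

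\textit{Step 2: At each point some large solution has zero intensity.} Fix $R\ge R_0$. By \eqref{eq:lip}, the map $f\mapsto U_{Rf}$ is continuous from $\cK$ to $L^2$. By Lemma~\ref{lem:reg}, its image is bounded in some $C^{0,\beta}(\Ob)$. The Arzel\`a--Ascoli theorem shows that it is continuous from $\cK$ to $C(\Ob)$. By uniqueness, $U_{-Rf}=-U_{Rf}$.

So for every $x\in\Omega$ the maps
\[
f\mapsto E_{Rf}(x),\qquad f\mapsto H_{Rf}(x)
\]
are continuous and odd from $\cK\cong S^3$ to $\R^3$. By the Borsuk--Ulam theorem, each of them has a zero.

\textit{Step 3: All intensities are attained.} Fix $f_0\in\cK$. By \eqref{eq:apriori} for the first medium, $U_{Rf_0}/R\to U^\infty_{f_0}$ in $L^2$ as $R\to\infty$. Choose $R_k\to\infty$ along which the convergence holds almost everywhere. By Lemma~\ref{lem:zeros}, there is a set $\Omega'\subset\Omega$ of full measure on which
\[
|E_{R_kf_0}(x)|\to\infty\qquad\text{and}\qquad|H_{R_kf_0}(x)|\to\infty .
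\]

Let $x\in\Omega'$ and $s\ge0$. Choose $k$ with $R_k\ge R_0$ and $|E_{R_kf_0}(x)|^2>s$. The function $f\mapsto|E_{R_kf}(x)|^2$ is continuous on the connected set $\cK$. It exceeds $s$ at $f_0$, and it has a zero by Step 2. Hence it takes the value $s$, and Step 1 gives $\eps^1(x,s)=\eps^2(x,s)$.

The same argument with $H$ in place of $E$ gives $\mu^1(x,s)=\mu^2(x,s)$. Since $\Omega'$ is dense and the laws are continuous, they agree on $\Ob\times[0,\infty)$.
\end{proof}

\appendix
\section{The model}\label{app}

Consider monochromatic fields
\[
\mathbf E=\operatorname{Re}\bigl(\widetilde Ee^{-i\omega t}\bigr),\qquad\mathbf H=\operatorname{Re}\bigl(\widetilde He^{-i\omega t}\bigr)
\]
in a medium without free charges or currents. In this appendix $t$ denotes time. Suppose that the medium is isotropic and responds to the time averages of $|\mathbf E|^2$ and $|\mathbf H|^2$, which equal $|\widetilde E|^2/2$ and $|\widetilde H|^2/2$. Then
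\[
\mathbf D=\eps(x,|\widetilde E|^2)\mathbf E,\qquad\mathbf B=\mu(x,|\widetilde H|^2)\mathbf H,
\]
and real values of $\eps$ and $\mu$ mean that no energy is absorbed. The equations $\curl\mathbf E=-\partial_t\mathbf B$ and $\curl\mathbf H=\partial_t\mathbf D$ become
\[
\curl\widetilde E=i\omega\mu\widetilde H,\qquad\curl\widetilde H=-i\omega\eps\widetilde E .
\]
With $E=\widetilde E$ and $H=i\widetilde H$ this is \eqref{eq:max}.

A real solution of \eqref{eq:max} is a standing wave, whose electric field oscillates like $\cos\omega t$. An imaginary perturbation oscillates like $\sin\omega t$. The product of the two has time average zero, so the perturbation does not change the medium to first order. This is the physical meaning of the cancellation in \eqref{eq:deriv}.

\end{document}
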